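\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{thrm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{quest}{Question}
\newtheorem{definition}{Definition}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Two Disjoint 3-sets and a Conjecture of Morris}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, with no use of a computer, of Pulaj's theorem that a
conjecture of Morris from 2006 fails on six elements. A union-closed family is
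Frankl-Complete (FC) if every union-closed family containing it satisfies
Frankl's conjecture with one of its elements. Morris conjectured that adding an
element to a set in the minimal generator of a Non--FC-family never yields an
FC-family. Our counterexample is built from two disjoint 3-sets and the
5-subsets of their union, and its main step is a double count over the perfect
matchings of six points. A second family of the same shape answers two related
questions of Vaughan and Morris on six elements, where Pulaj used seven.
\end{abstract}

\section{Introduction}

A finite family of finite sets is \emph{union-closed} (UC) if it contains the
union of any two of its members. Frankl's conjecture asserts that a UC family
with a nonempty member has an element lying in at least half of its sets. One
line of attack, surveyed by Bruhn and Schaudt \cite{Survey}, looks for small
subfamilies that force such an element. Write $U(\cA)$ for the union of the sets
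in $\cA$. In the terminology of Vaughan \cite{Vaughan1}, a UC family $\cA$ is
\emph{Frankl-Complete} (FC) if, for every UC family $\cF\supseteq\cA$, some
element of $U(\cA)$ lies in at least half of the sets of $\cF$. Otherwise $\cA$
is \emph{Non--FC}.

Poonen \cite{Poonen} characterized FC-families by the existence of suitable
weights on $U(\cA)$. Vaughan \cite{Vaughan1,Vaughan2} and Morris \cite{Morris}
used this to find many examples, and Morris determined all FC-families on five
elements. Small sets tend to be the more useful ones, and Morris conjectured that
enlarging a set in the minimal generator of a Non--FC-family always leaves a
Non--FC-family. Pulaj \cite{Pulaj} disproved this with a cutting-plane algorithm.
Writing $134$ for $\{1,3,4\}$ and so on, his example is
$\{\emptyset,456,134,1256,1234\}$, with $1234$ enlarged to $12345$. He shows that
the enlarged family is FC using the weights $(16,8,12,20,17,15)$ and two
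computer-generated infeasibility certificates, which together list more than a
hundred inequalities in $64$ variables.

Later work is also computational. Pulaj \cite{Pulaj3} and Pulaj and Wood
\cite{PulajWood} applied the algorithm to other questions. Mari\'c,
Vu\v{c}kovi\'c and \v{Z}ivkovi\'c \cite{FC6} classified all FC-families on six
elements in Isabelle/HOL, which in principle decides the status of each example
below. We know of no earlier disproof of Morris's conjecture that avoids a
machine search or a machine-generated certificate. Our contributions are the
following.
\begin{itemize}
\item We reprove Pulaj's theorem with a different example, also on six elements
(Theorem~\ref{main}). The enlarged generator consists of $\emptyset$, $123$,
$456$ and all six 5-sets. Its symmetry allows equal weights, and a double count
replaces the certificates. The original generator has $1234$ in place of $12345$,
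and it is shown to be Non--FC by adding six vectors.
\item We reprove Pulaj's negative answers to two questions of Vaughan and Morris,
with six elements in place of seven (Theorem~\ref{relax}).
\end{itemize}
The proofs of these theorems rely on no outside result, but they borrow three
ideas. Lemma~\ref{poonen} is Poonen's. The families $\cB^j$ of
Section~\ref{sec:poonen} are the test families of Vaughan and Morris, which Pulaj
also uses. Comparing the numbers of $k$-sets and $(6-k)$-sets under equal weights
follows Vaughan \cite{Vaughan1} and Morris \cite{Morris}.

\section{Poonen's Criterion}\label{sec:poonen}

Let $[n]:=\{1,\dots,n\}$, let $\cP(X)$ be the power set of $X$, and let
$\gen{\cS}$ be the smallest UC family containing $\cS$. For a family $\cF$ let
$\cF_i:=\{X\in\cF\mid i\in X\}$, and define $v(\cF)\in\mathbb{Z}^n$ by
\[
 v_i(\cF):=2|\cF_i|-|\cF|\qquad(i\in[n]).
\]
Thus each set contributes $+1$ to the coordinates it contains and $-1$ to the
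others, and $i$ lies in at least half of the sets exactly when $v_i(\cF)\ge0$.

Throughout, $\cA$ is a UC family with $\emptyset\in\cA$ and $U(\cA)=[n]$. Call
$\cB\subseteq\cP([n])$ \emph{$\cA$-closed} if it is UC and $X\cup A\in\cB$ for
all $X\in\cB$ and $A\in\cA$. We need Poonen's Theorem \cite{Poonen} in the
following form, and we include its proof.

\begin{lmm}[Poonen 1992]\label{poonen}\leavevmode
\begin{enumerate}
\item[(a)] If a nonzero $c\in\mathbb{R}^n_{\ge0}$ satisfies $c\cdot v(\cB)\ge0$
for every $\cA$-closed $\cB$, then $\cA$ is FC.
\item[(b)] If $\cC^1,\dots,\cC^m$ are $\cA$-closed, not necessarily distinct, and
every coordinate of $\sum_t v(\cC^t)$ is negative, then $\cA$ is Non--FC.
\end{enumerate}
\end{lmm}

\begin{proof}
(a) Let $\cF\supseteq\cA$ be UC, and group its sets $X$ according to
$X\setminus[n]$. The sets $X\cap[n]$ from any one group form an $\cA$-closed
family. Summing over the groups gives $c\cdot v(\cF)\ge0$, so some
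$v_i(\cF)\ge0$.

(b) After repeating the list $|\cA|+1$ times, we have $m\ge2$ and every
coordinate of the sum is less than $-|\cA|$. Take a set $Z=\{z_1,\dots,z_m\}$ of
new elements, and let $\cF$ consist of the $m+2$ disjoint layers
\[
 \cA,\qquad \{X\cup(Z\setminus\{z_t\})\mid X\in\cC^t\}\ \ (1\le t\le m),\qquad
 \{X\cup Z\mid X\subseteq[n]\}.
\]
Each layer is UC and is closed under union with members of $\cA$. Sets from two
different layers, neither of them $\cA$, have their union in the last layer. So
$\cF$ is UC. The last layer contributes zero to $v(\cF)$, so every coordinate of
$v(\cF)=v(\cA)+\sum_t v(\cC^t)$ is negative.
\end{proof}

We apply part (b) to the families
\[
 \cB^j(\cA):=\{X\cup A\mid X\subseteq[n]\setminus\{j\},\ A\in\cA\}
 \qquad(j\in[n]),
\]
which are $\cA$-closed because $\cA$ and $\cP([n]\setminus\{j\})$ are UC. If
$\cA=\gen{\cS}$, then $X\subseteq[n]$ belongs to $\cB^j(\cA)$ exactly when
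$j\notin X$, or $j\in G\subseteq X$ for some $G\in\cS$.

\section{An Inequality for Two Disjoint 3-sets}\label{sec:ineq}

From now on $n=6$, $L:=123$ and $R:=456$. Let $\cE$ be the UC family consisting
of $\emptyset$, $L$, $R$, $[6]$ and the six 5-subsets of $[6]$.

\begin{prop}\label{fc}
Every $\cE$-closed family $\cB$ satisfies $\sum_{X\in\cB}(|X|-3)\ge0$.
Consequently $\cE$ is an FC-family.
\end{prop}

\begin{proof}
The second claim follows from the first by Lemma~\ref{poonen}(a) with
$c=(1,\dots,1)$. For the first, we may assume that $\cB$ has a member with at
most two elements. If $b_k$ is the number of $k$-sets in $\cB$, the sum equals
$3(b_6-b_0)+2(b_5-b_1)+(b_4-b_2)$. Since $b_6=1\ge b_0$, it suffices to show that
\begin{equation}\label{goal}
 b_2-b_4\le 2(b_5-b_1).
\end{equation}
Every 5-set that contains a member of $\cB$ belongs to $\cB$. Hence $b_5\ge4$,
and $b_5=6$ if $b_1\ge2$.

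A \emph{matching} is a partition of $[6]$ into three pairs. Its \emph{unions} are
the three 4-sets obtained by joining two of its pairs. There are $15$ matchings,
and each 2-set and each 4-set occurs in three of them. If $\cB$ contains $p$
pairs and $q$ unions of a matching, then $q\ge\binom p2$. So $p-q\le1$ always,
and $p-q\le0$ if $q\ge2$. Call the matching \emph{good} if $q\ge2$, and let $g$
be the number of good matchings. Summing $p-q$ over all matchings gives
\begin{equation}\label{count}
 b_2-b_4\le 5-g/3.
\end{equation}
For $a\in L$ and $x\in R$, let $M_{ax}$ be the matching with pairs $\{a,x\}$,
$L\setminus\{a\}$ and $R\setminus\{x\}$. Its unions are $R\cup\{a\}$,
$L\cup\{x\}$ and $[6]\setminus\{a,x\}$. The first lies in $\cB$ whenever $\{a\}$
does, and the second whenever $\{x\}$ does. Now \eqref{goal} follows from
\eqref{count}:
\begin{itemize}
\item If $b_1\le3$, then $2(b_5-b_1)\ge6$.
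\item If $b_1=4$, then $\cB$ contains singletons $\{a\}\subset L$ and
$\{x\}\subset R$, so $M_{ax}$ is good. Thus the integer $b_2-b_4$ is at most
$4=2(b_5-b_1)$.
\item If $b_1=5$, then by symmetry we may assume that $\cB$ contains every
nonempty subset of $[5]$. All nine $M_{ax}$ are good: the first union is always
in $\cB$, the second is if $x\ne6$, and the third is if $x=6$. Thus
$b_2-b_4\le2=2(b_5-b_1)$.
\item If $b_1=6$, then $\cB$ contains every nonempty subset of $[6]$, and both
sides of \eqref{goal} are zero.\qedhere
\end{itemize}
\end{proof}

\section{Enlarging a Set in a Generator}\label{sec:gen}

A family $\cS$ is a \emph{minimal generator} of $\gen{\cS}$ if none of its
members is the union of one or more of the others. We follow the formulation of
Morris's conjecture in \cite{Pulaj}.

\begin{definition}
Let $\cS$ be the minimal generator of a Non--FC-family, with $U(\cS)=[n]$. Call
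$\cS$ \emph{regular} if $\gen{(\cS\setminus\{A\})\cup\{A\cup\{i\}\}}$ is Non--FC
for every nonempty $A\in\cS$ and every $i\in[n]$.
\end{definition}

\begin{conj}[Morris 2006]\label{conj}
For $n\ge3$, every such $\cS$ is regular.
\end{conj}

\subsection{A Counterexample on Six Elements}

Let
\[
 \cS:=\{\emptyset,\ 123,\ 456,\ 1234,\ 12346,\ 12356,\ 12456,\ 13456,\ 23456\}.
\]
This family contains $\emptyset$, $L$ and $R$, and each of its nonempty members
contains $L$ or $R$. For any generator with these properties the families $\cB^j$
are easy to describe. Let $K\in\{L,R\}$ contain $j$, and let
$K':=[6]\setminus K$. Then $\cB^j$ consists of the $32$ sets that avoid $j$, the
$8$ supersets of $K$, and at most three \emph{extra} sets. The extra sets are
those $K'\cup Y$, with $j\in Y\subsetneq K$, that include a member of the
generator containing $j$. Hence
\begin{equation}\label{formula}
 v(\cB^j)=-32\cdot\mathbf{1}_{\{j\}}+8\cdot\mathbf{1}_K+v(\text{extra sets}),
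\end{equation}
where $\mathbf{1}_X$ is the indicator vector of $X$.

\begin{prop}\label{nonfc}
$\gen{\cS}$ is a Non--FC-family.
\end{prop}

\begin{proof}
Formula \eqref{formula} gives the following vectors $v^j:=v(\cB^j(\gen{\cS}))$.
\[
\begin{array}{c|l|rrrrrr}
 j&\text{extra sets}&\multicolumn{6}{c}{v^j}\\\hline
 1&12456,\ 13456&-22&8&8&2&2&2\\
 2&12456,\ 23456&8&-22&8&2&2&2\\
 3&13456,\ 23456&8&8&-22&2&2&2\\
 4&1234,\ 12345,\ 12346&3&3&3&-21&7&7\\
 5&12356&1&1&1&7&-23&9\\
 6&12346,\ 12356&2&2&2&8&8&-22\\\hline
 &\text{sum}&0&0&0&0&-2&0
\end{array}
\]
Take eleven copies of $\cB^5$ and twelve copies of each of the other five
families. Their vectors add up to
\[
 12\cdot(0,0,0,0,-2,0)-v^5=(-1,-1,-1,-7,-1,-9),
\]
so Lemma~\ref{poonen}(b) applies.
\end{proof}

\begin{thrm}\label{main}
Conjecture~\ref{conj} is false for $n=6$, and $\cS$ is a counterexample.
\end{thrm}

\begin{proof}
We have $U(\cS)=[6]$. The members of $\cS$ properly contained in any given member
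form a chain, so $\cS$ is a minimal generator. By Proposition~\ref{nonfc},
$\gen{\cS}$ is Non--FC. Replacing $1234$ by $1234\cup\{5\}$ gives a generator of
$\cE$, which is FC by Proposition~\ref{fc}. So $\cS$ is not regular.
\end{proof}

The last row of the table shows why the example works. For $\cE$ the six vectors
add up to zero, so $\cE$ is FC with nothing to spare. When $12345$ shrinks to
$1234$, the family $\cB^5$ loses $12345$, the family $\cB^4$ gains $1234$, and
the other four are unchanged. The net effect is the loss of one occurrence of the
element $5$. As noted in \cite{Pulaj}, Morris's classification shows that a
counterexample needs at least six elements.

\section{Two Questions on the Families $\cB^j$}\label{sec:relax}

Vaughan \cite{Vaughan2} and Morris \cite{Morris} asked whether the $n$ families
$\cB^j=\cB^j(\cA)$ suffice to recognize an FC-family. The versions in
\cite{Pulaj} ask for weights as in Lemma~\ref{poonen}(a), so a Non--FC-family
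satisfying the hypotheses below refutes those versions too.

\begin{quest}[Vaughan 2003]\label{qv}
Suppose some $y\in\mathbb{R}^n_{\ge0}$ with $\sum_i y_i\le1$ satisfies
$\sum_i y_i|\cB^j_i|=|\cB^j|/2$ for all $j\in[n]$. Must $\cA$ be FC?
\end{quest}

\begin{quest}[Morris 2006]\label{qm}
Suppose some nonzero $z\in\mathbb{Z}^n_{\ge0}$ satisfies $z\cdot v(\cB^j)\ge0$
for all $j\in[n]$. Must $\cA$ be FC?
\end{quest}

Let
\[
 \cT:=\{\emptyset,\ 123,\ 456,\ 1234,\ 1235,\ 1236,\ 1456,\ 23456\},\qquad
 \cD:=\gen{\cT\setminus\{123\}}.
\]

\begin{thrm}\label{relax}
$\cD$ is Non--FC and satisfies the hypotheses of Questions~\ref{qv}
and~\ref{qm}. Thus both have a negative answer for $n=6$.
\end{thrm}

\begin{proof}
Formula \eqref{formula} applies to $\cT$ and gives the following vectors
$w^j:=v(\cB^j(\gen{\cT}))$.
\[
\begin{array}{c|l|rrrrrr}
 j&\text{extra sets}&\multicolumn{6}{c}{w^j}\\\hline
 1&1456,\ 12456,\ 13456&-21&7&7&3&3&3\\
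 2&23456&7&-23&9&1&1&1\\
 3&23456&7&9&-23&1&1&1\\
 4&1234,\ 12345,\ 12346&3&3&3&-21&7&7\\
 5&1235,\ 12345,\ 12356&3&3&3&7&-21&7\\
 6&1236,\ 12346,\ 12356&3&3&3&7&7&-21
\end{array}
\]
Since $4(w^1+w^2+w^3)+3(w^4+w^5+w^6)=(-1,\dots,-1)$, Lemma~\ref{poonen}(b) shows
that $\gen{\cT}$ is Non--FC. So is its subfamily $\cD$.

Now write $\cB^j:=\cB^j(\cD)$. For $j\in R$ this equals $\cB^j(\gen{\cT})$. For
$j\in L$ it equals $\cB^j(\gen{\cT})\setminus\{123\}$, because each proper
superset of $123$ contains $1234$, $1235$ or $1236$. The sizes $|\cB^j|$ are
therefore $42,40,40,43,43,43$, and $v(\cB^j)=w^j-(1,1,1,-1,-1,-1)$ for $j\in L$.
For $z=(r,s,s,t,t,t)$ we get
\[
 z\cdot v(\cB^j)=
 \begin{cases}
  -22r+12s+12t,& j=1,\\
  6r-16s+6t,& j=2,3,\\
  3r+6s-7t,& j=4,5,6.
 \end{cases}
\]
At $(r,s,t)=(5196,4003,5572)$ these values are $588$, $560$ and $602$, so
$z\cdot v(\cB^j)=14|\cB^j|$ for every $j$. This $z$ meets the hypothesis of
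Question~\ref{qm}. By the definition of $v$, the same equations read
$2\sum_i z_i|\cB^j_i|=(14+\sum_i z_i)|\cB^j|$. Hence $y:=z/(14+\sum_i z_i)$ meets
the hypothesis of Question~\ref{qv}.
\end{proof}

\section*{Conclusion}

Morris's conjecture and the two questions all fail for six-element families whose
nonempty sets contain one of two disjoint 3-sets. For such families the vectors
$v(\cB^j)$ can be read off from the generator, and the only FC-family we need is
symmetric enough to be handled by counting. We have not reverified Pulaj's
particular examples or his tables of FC-families, and we do not use them.

\begin{thebibliography}{9}
\bibitem{Survey} H. Bruhn and O. Schaudt. The journey of the union-closed sets
conjecture. \emph{Graphs Combin.} 31 (2015), 2043--2074.
\bibitem{FC6} F. Mari\'c, B. Vu\v{c}kovi\'c and M. \v{Z}ivkovi\'c. Fully
automatic, verified classification of all Frankl-Complete (FC(6)) set families.
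arXiv:1902.08765.
\bibitem{Morris} R. Morris. FC-families and improved bounds for Frankl's
conjecture. \emph{European J. Combin.} 27 (2006), 269--282.
\bibitem{Poonen} B. Poonen. Union-closed families. \emph{J. Combin. Theory
Ser.~A} 59 (1992), 253--268.
\bibitem{Pulaj} J. Pulaj. Cutting planes for families implying Frankl's
conjecture. \emph{Math. Comp.}, doi:10.1090/mcom/3461; arXiv:1702.05947.
\bibitem{Pulaj3} J. Pulaj. Characterizing 3-sets in union-closed families.
arXiv:1903.02317.
\bibitem{PulajWood} J. Pulaj and K. Wood. Local configurations in union-closed
families. arXiv:2301.01331.
\bibitem{Vaughan1} T. P. Vaughan. Families implying the Frankl conjecture.
\emph{European J. Combin.} 23 (2002), 851--860.
\bibitem{Vaughan2} T. P. Vaughan. A note on the union-closed sets conjecture.
\emph{J. Combin. Math. Combin. Comput.} 45 (2003).
\end{thebibliography}

\appendix
\section{Appendix}

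Lemma~\ref{poonen} also gives the correctness of the algorithm in \cite{Pulaj}.
The argument is the standard one for cutting planes, and nothing above depends on
it.

The algorithm starts with $H=\{y\in\mathbb{R}^n_{\ge0}\mid\sum_i y_i=1\}$. While
$H$ is nonempty, it scales a rational point of $H$ to an integer vector $c$ and
uses an integer program to look for an $\cA$-closed $\cB$ with
$c\cdot v(\cB)\le-1$. If there is none, it returns FC. Otherwise it adds the
constraint $y\cdot v(\cB)\ge0$ to $H$. If $H$ becomes empty, it returns Non--FC.

\begin{prop}[Pulaj]
The algorithm terminates with the correct answer.
\end{prop}

\begin{proof}
A nonempty $H$ has a rational vertex, so each step can be carried out. Each new
constraint is violated by a point satisfying the earlier ones, so none of the
finitely many families $\cB$ is used twice. If the answer is FC, then integrality
gives $c\cdot v(\cB)\ge0$ for all $\cA$-closed $\cB$, and Lemma~\ref{poonen}(a)
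applies.

For the other answer we use Farkas' Lemma in this form: given finitely many
vectors $u^t\in\mathbb{Q}^n$, either some nonzero $y\ge0$ has $y\cdot u^t\ge0$
for all $t$, or some nonnegative rational combination of the $u^t$ has all
coordinates negative. If $H$ is empty, the second alternative holds for the
vectors $v(\cB)$ found. After clearing denominators, Lemma~\ref{poonen}(b)
applies.
\end{proof}

\end{document}
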